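\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\let\eps=\varepsilon

\title{Sharp inverse counting for words and word limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\`an, Kiwi and Pavez-Sign\'e showed that subsequences of length three control the distance from a word to a uniform one, and that the densities of all subsequences determine a word limit. We find how far apart two arbitrary word limits can be when their densities of length $k$ agree. The interval distance is at most $\sin\frac{\pi}{2k+2}$. This is attained for every even $k$, and up to a factor $1-O(k^{-2})$ for odd $k$. When the densities agree only approximately, word by word or in total variation, we determine the optimal order for all lengths and all errors.

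As a consequence, every word of length $n$ is determined by its subsequences of length $\lfloor\frac\pi2\sqrt n\rfloor$, which improves the best known bound for this reconstruction problem. We also find the exact length needed to force $0$-$1$ step functions, and the optimal rate of inverse counting for permutons.
\end{abstract}
\maketitle

\section{Introduction}
The global shape of a large discrete structure can often be read off from small samples. The Chung--Graham--Wilson theorem~\cite{CGW} is a first instance: a few subgraph counts decide whether the edges of a graph are evenly spread. In the theory of graph limits~\cite{BCLSV,LS} the same principle applies to every graph. It takes the form of an \emph{inverse counting lemma}, which bounds the distance between two limit objects in terms of their densities of substructures of size $k$.

\medskip
H\`an, Kiwi and Pavez-Sign\'e~\cite{HKP} developed quasi-randomness and limit theory for words, with subsequences as the substructures. Two inverse statements are at the centre of their work. Subsequences of length three suffice when one of the two words is uniform~\cite[Theorem~1]{HKP}, and subsequences of all lengths together suffice in general~\cite[Theorem~3]{HKP}. Between them lies the question of what the subsequences of one given length say about an arbitrary word. Its exact version for finite words, the $k$-deck problem, has been studied since the 1970s.

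\medskip
In this paper we answer that question for word limits, with the sharp constant for exact densities and the optimal order for approximate ones. The answer also improves the known bounds on reconstruction and on finite forcibility.

\section{Main contributions}
We use the notation of~\cite{HKP}. Let $\cW$ be the set of measurable $f:[0,1]\to[0,1]$, identified when equal almost everywhere, and write $f^1=f$ and $f^0=1-f$. The density of $\bu\in\{0,1\}^k$ in $f$ is
\[
t(\bu,f)=k!\int_{0\le x_1<\dots<x_k\le1}\prod_{i\in[k]}f^{u_i}(x_i)\diff x_1\dots\diff x_k .
\]
This is the law of the random word $\sub(k,f)$, obtained by choosing $k$ uniform points, giving a point $x$ the letter $1$ with probability $f(x)$, and reading from left to right. We write $f\equiv_kg$ if $t(\bu,f)=t(\bu,g)$ for all $\bu$ of length $k$, and hence for all shorter $\bu$. The interval distance is $d_\Box(f,g)=\|f-g\|_\Box$, where $\|h\|_\Box=\sup_I|\int_Ih|$ and $I$ ranges over intervals. Capital letters denote primitives, as in $F(x)=\int_0^xf$. Implied constants are absolute unless indicated.

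\subsection{Sharp inverse counting}
Let $\Delta_k=\sup\{d_\Box(f,g)\colon f\equiv_kg\}$. By compactness of $\cW$, the uniqueness of word limits is the statement $\Delta_k\to0$. The proof of~\cite[Proposition~14]{HKP} gives $\Delta_k=O(k^{-1/4})$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $\alpha=\frac{\pi}{2k+2}$.
\begin{itemize}
\item If $f\equiv_kg$, then $d_\Box(f,g)\le\sin\alpha$, and
\begin{equation}\label{eq:pointwise}
|F(x)-G(x)|\le\tan\alpha\cdot\sqrt{x(1-x)}\qquad\text{for all }x\in[0,1].
\end{equation}
\item Conversely, there is a $0$-$1$ valued step function $f$ with $k+1$ steps such that $f\equiv_k1-f$ and, with $g=1-f$, equality holds in~\eqref{eq:pointwise} at every jump of $f$.
\end{itemize}
Moreover, $\Delta_k=\sin\alpha$ for even $k$, and $\sin\alpha\cos\alpha\le\Delta_k\le\sin\alpha$ for odd $k$.
\end{theorem}

The upper bound uses only the moments $\int f(x)x^j\diff x$ with $j<k$, which are linear combinations of densities~\cite{HKP,Kenyon}. That these moments give the order $1/k$ is classical approximation theory, and pointwise bounds of a similar shape are known there~\cite{Sinwel}. The theorem shows that in the worst case the $2^k$ densities give nothing beyond the $k$ moments. The extremal function switches at the Chebyshev nodes. The identity behind it is known in quantum control, where it is the universality of Uhrig's decoupling sequence~\cite{Uhrig}, proved by Yang and Liu~\cite{YL}. We include a short proof, because Theorem~\ref{thm:tv} builds on the argument.

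\subsection{Approximate densities}
As in~\cite[Theorem~1]{HKP}, we may allow an error in each density. Let $\Delta(k,\eps)$ be the supremum of $d_\Box(f,g)$ over all pairs with $|t(\bu,f)-t(\bu,g)|\le\eps$ for every $\bu$ of length at most $k$.

\begin{theorem}\label{thm:approx}
For all $k\ge1$ and $0<\eps\le\frac12$,
\[
\Delta(k,\eps)\le\sin\frac{\pi}{2k+2}+2\cdot4^k\eps\qquad\text{and}\qquad
\Delta(k,\eps)=\Theta\Big(\frac1k+\frac1{\log(1/\eps)}\Big).
\]
\end{theorem}

When one function is constant, \cite[Theorem~1]{HKP} gives the much better rate $\eps^{1/3}$. Remark~\ref{rem:third} shows that this exponent is optimal for every fixed length.

For testing, the relevant error is the total variation distance between samples,
\[
\tau_k(f,g)=\tfrac12\sum_{\bu\in\{0,1\}^k}|t(\bu,f)-t(\bu,g)| .
\]

\begin{theorem}\label{thm:tv}
For all $k\ge1$ and $0<\eps\le\frac12$,
\[
\sup\{d_\Box(f,g)\colon\tau_k(f,g)\le\eps\}=\Theta\Big(\frac1k+\frac1{\sqrt{k\log(1/\eps)}}\Big).
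\]
\end{theorem}

The same rate occurs in the estimation of binomial mixtures~\cite{VKVK}, a problem about moments alone, and our upper bound is a deconvolution argument in that spirit. The lower bound is the harder part, since it must defeat every statistic of the sample. Word densities are the signature coefficients of a monotone path, so Theorems~\ref{thm:main} and~\ref{thm:tv} also give optimal rates for the inversion problem of~\cite{CDNX} in the plane.

\subsection{Reconstruction of finite words}
Let $\binom{\bw}{\bu}$ count the occurrences of $\bu$ as a subsequence of $\bw\in\{0,1\}^n$. For $k\le n$, the \emph{$k$-deck} of $\bw$ is the list of these numbers over $\bu\in\{0,1\}^k$. How large must $k$ be for the deck to determine the word? After early work in~\cite{Manvel}, Krasikov and Roditty~\cite{KR} showed that $k=(\frac{16}7+o(1))\sqrt n$ suffices, using a result of Borwein, Erd\'elyi and K\'os~\cite{BEK}. Foster and Krasikov~\cite{FK} lowered the constant to $2\sqrt{\ln2}=1.665\ldots$, which is still the record according to~\cite{NP}. The best lower bound is $\exp(\Omega(\sqrt{\log n}))$, due to Dud\'ik and Schulman~\cite{DS}. We obtain the constant $\pi/2=1.570\ldots$, with no error term.

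Let $D_k(n)$ be the largest value of $|\sum_{i\in I}(w_i-w'_i)|$ over all intervals $I\subseteq[n]$ and all $\bw,\bw'\in\{0,1\}^n$ with the same $k$-deck.

\begin{theorem}\label{thm:deck}\mbox{}
\begin{itemize}
\item If two distinct words of length $n$ have the same $k$-deck, then $n\ge1/\sin^2\frac{\pi}{2k+2}$. In particular, every word of length $n$ is determined by its $\lfloor\frac\pi2\sqrt n\rfloor$-deck.
\item We have $D_k(n)\le\Delta_kn$, and $D_k(n)/n\to\Delta_k$ as $n\to\infty$ for every fixed $k$.
\end{itemize}
\end{theorem}

Thus the constant of Theorem~\ref{thm:main} remains sharp for finite words whose counts agree exactly. For $k=1,2,3$ the first part gives $n\ge2,4,7$. These values are attained by the pairs $(01,10)$, $(0110,1001)$ and $(0110001,1000110)$.

\subsection{Finite forcibility}
By~\cite[Theorem~5]{HKP}, a piecewise polynomial function with $m$ pieces of degree at most $d$ is determined by the densities of $(m+1)^{2m^2(d+1)}$ words, with no bound stated on their lengths. We show that length linear in $m$ is sufficient and, in general, necessary.

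\begin{theorem}\label{thm:forcible}
Let $f\in\cW$ agree with a polynomial of degree $d_i$ on the $i$-th of $m$ intervals partitioning $[0,1]$, and let $D=\sum_i(d_i+1)$.
\begin{itemize}
\item If $g\equiv_{2D+1}f$, then $g=f$. In particular, $2^{2D+1}$ densities force $f$.
\item If $f$ is $0$-$1$ valued, then $g\equiv_mf$ already implies $g=f$. For every $m\ge2$ there is such an $f$ for which length $m-1$ does not suffice.
\end{itemize}
\end{theorem}

The bound $m$ is the usual sign-change argument, which Angal et al.~\cite{Angal} apply to finite words with few runs. In that setting their lower bound is $\exp(\Omega(\sqrt{\log m}))$.

\subsection{Permutons}
Recall from~\cite{Hoppen} that a permuton is a probability measure on $[0,1]^2$ with uniform marginals, and that $d_\Box(\mu,\nu)=\sup_{I,J}|\mu(I\times J)-\nu(I\times J)|$ over intervals $I,J$.

\begin{theorem}\label{thm:perm}
The supremum of $d_\Box(\mu,\nu)$ over pairs of permutons with the same densities of all patterns of size $k$ is $\Theta(1/k)$.
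\end{theorem}

\subsection{Organization}
Section~\ref{sec:exact} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:approx} those of Theorems~\ref{thm:approx} and~\ref{thm:tv}. Finite words, forcibility and permutons are treated in Sections~\ref{sec:finite}, \ref{sec:forcible} and~\ref{sec:perm}. Section~\ref{sec:final} records what remains open.

\section{Exact densities}\label{sec:exact}
In this section we prove Theorem~\ref{thm:main}. We first bound functions with vanishing moments, and then construct the extremal pairs. Throughout the section, $N=k+1$ and $\alpha=\frac{\pi}{2N}$.

\subsection{Functions with vanishing moments}
Computing the probability that letter $i+1$ of $\sub(j+1,f)$ equals $1$ gives
\begin{equation}\label{eq:moments}
(j+1)\binom ji\int_0^1f(x)x^i(1-x)^{j-i}\diff x=\sum_{\bu\in\{0,1\}^{j+1}\colon u_{i+1}=1}t(\bu,f).
\end{equation}
Hence $f\equiv_kg$ implies that $f-g$ is orthogonal to all polynomials of degree less than $k$. To exploit this we need an inequality on the circle. The bound on $|y|$ in its proof is of the classical Bohr--Favard type (see~\cite{Achieser}).

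\begin{lemma}\label{lem:circle}
Let $\eta:\RR/2\pi\mathbb Z\to[-1,1]$ be measurable with $\widehat\eta(j)=0$ for $|j|<N$. Let $y(\theta)=\sum_{|j|\ge N}\widehat\eta(j)e^{ij\theta}/(1-j^2)$, so that $y'$ is absolutely continuous and $y''+y=\eta$. Then
\[
|y'|+|y|\cot\alpha\le\tan\alpha .
\]
\end{lemma}
\begin{proof}
The real part of $\Phi(z)=2\sum_{j\ge N}\widehat\eta(j)z^j$ is the Poisson integral of $\eta$, so $|\re\Phi|<1$ in the unit disc. Thus $\omega=\tan(\pi\Phi/4)$ maps the disc to itself and vanishes to order $N$ at $0$. By the Schwarz lemma $|\omega(z)|\le|z|^N$, and therefore
\[
|\re\Phi(z)|=\frac2\pi\arctan\frac{2|\re\omega(z)|}{1-|\omega(z)|^2}\le\frac4\pi\arctan|z|^N .
\]
Since $\frac1{j^2-1}=\frac12\int_0^1r^j(r^{-2}-1)\diff r$, we get
\[
|y(\theta)|=\frac12\Big|\int_0^1\re\Phi(re^{i\theta})(r^{-2}-1)\diff r\Big|\le\frac2\pi\int_0^1\arctan(r^N)(r^{-2}-1)\diff r .
\]
Equality holds at $\theta=0$ when $\eta=\operatorname{sgn}\cos N\theta$, for then $\Phi(z)=\frac4\pi\arctan z^N$. In that case $y=1-\cos\theta/\cos\alpha$ on $[-\alpha,\alpha]$, continued by $y(\theta+2\alpha)=-y(\theta)$. So the right-hand side equals $\sec\alpha-1$, and $|y|\le\sec\alpha-1$ for every $\eta$.

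Now let $E=(y+1)^2+(y')^2$, so that $E'=2y'(1+\eta)$. From any point, move in the direction in which $y$ increases until $y'$ vanishes. Along the way $E$ does not decrease, and at the end $E\le\sec^2\alpha$. The same applies to $-y$, so $(|y|+1)^2+(y')^2\le\sec^2\alpha$ everywhere. By Cauchy--Schwarz, $(|y|+1)\cos\alpha+|y'|\sin\alpha\le\sec\alpha$, which rearranges to the claim.
\end{proof}

\begin{proposition}\label{prop:moments}
If $h:[0,1]\to[-1,1]$ is measurable and orthogonal to all polynomials of degree less than $k$, then $|H(x)|\le\tan\alpha\sqrt{x(1-x)}$ for all $x$, and $\|h\|_\Box\le\sin\alpha$.
\end{proposition}
\begin{proof}
Write $x=\sin^2(\theta/2)$ with $\theta\in[0,\pi]$, so that $\diff x=\frac12\sin\theta\diff\theta$ and $\sin\theta=2\sqrt{x(1-x)}$. Let $\eta$ be the odd $2\pi$-periodic extension of $h(\sin^2(\theta/2))$. As $\sin j\theta/\sin\theta$ is a polynomial of degree $j-1$ in $x$, we have $\widehat\eta(j)=0$ for $|j|<N$. The function $y$ of Lemma~\ref{lem:circle} is odd, so
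\[
2H(x)=\int_0^\theta(y''+y)(s)\sin s\diff s=y'(\theta)\sin\theta-y(\theta)\cos\theta .
\]
If $\alpha\le\theta\le\pi-\alpha$, then $|\cot\theta|\le\cot\alpha$ and the lemma gives $2|H(x)|\le\tan\alpha\sin\theta$. If $\theta<\alpha$, then $|H(x)|\le x=\tan(\theta/2)\sqrt{x(1-x)}$, which is smaller. The case $\theta>\pi-\alpha$ is symmetric because $H(1)=0$.

Next, let the endpoints of an interval $I$ correspond to $\theta=\phi\pm\psi$, where $0\le\psi\le\pi/2$. If $\psi\le\alpha$, then $|\int_Ih|\le|I|=\sin\phi\sin\psi\le\sin\alpha$. Otherwise the pointwise bound gives $|\int_Ih|\le\tan\alpha\sin\phi\cos\psi\le\sin\alpha$.
\end{proof}

\subsection{Chebyshev step functions}
Let $e_0,e_1$ be non-commuting variables and put $e_{\bu}=e_{u_1}\cdots e_{u_\ell}$ for $\bu$ of length $\ell=|\bu|$. We record the densities of $f$ in the formal series $S(f)=\sum_{\bu}t(\bu,f)e_{\bu}/|\bu|!$. If $f$ takes the values $c_1,c_2,\dots$ on consecutive intervals of lengths $\lambda_1,\lambda_2,\dots$, then splitting the defining integral gives the ordered product
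\begin{equation}\label{eq:chen}
S(f)=\prod_j\exp\big(\lambda_j((1-c_j)e_0+c_je_1)\big).
\end{equation}
Let $x_j=\sin^2(j\alpha)$ for $0\le j\le N$, and let $\chi_N$ equal $(-1)^{j-1}$ on $(x_{j-1},x_j)$. The steps have lengths
\begin{equation}\label{eq:steps}
\lambda_j=\sin\alpha\,\sin((2j-1)\alpha),\qquad j\in[N].
\end{equation}

\begin{lemma}[cf.~\cite{Uhrig,YL}]\label{lem:uhrig}
For $0<c\le\frac12$ we have $\frac12+c\chi_N\equiv_{N-1}\frac12-c\chi_N$.
\end{lemma}
\begin{proof}
Put $Z_j=\sin\alpha\,\big((\frac12+(-1)^jc)e_0+(\frac12-(-1)^jc)e_1\big)$ and
\[
M(s)=\prod_{j=1}^{2N}\exp\big(\sin(s+j\pi/N)Z_j\big).
\]
The part $M_r(s)$ of degree $r$ is a trigonometric polynomial in $s$ of degree at most $r$. Shifting $s$ by $2\pi/N$ permutes the factors cyclically, so it conjugates $M(s)$. Also $M(0)=1$, because the factors $j$ and $2N-j$ are inverse to each other and the factors $N$ and $2N$ are trivial.

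We show by induction that $M_r$ vanishes identically for $1\le r<N$. If $M_1,\dots,M_{r-1}$ vanish, then conjugation does not change $M_r$. So $M_r$ has period $2\pi/N$ and degree less than $N$. It is therefore constant, and equal to $M_r(0)=0$.

At $s=-\alpha$, the factors $j$ and $2N+1-j$ have opposite sines and indices of opposite parity. By~\eqref{eq:chen} and~\eqref{eq:steps}, this gives $M(-\alpha)=S(\frac12+c\chi_N)S(\frac12-c\chi_N)^{-1}$. Hence the two series agree in all degrees below $N$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
The first part follows from~\eqref{eq:moments} and Proposition~\ref{prop:moments}. For the second, take $f=\frac12(1+\chi_N)$ and $g=1-f$. Then $f\equiv_kg$ by Lemma~\ref{lem:uhrig}, and $f-g=\chi_N$. Since $\lambda_j=\frac12\tan\alpha\,\big(\sin(2j\alpha)+\sin(2(j-1)\alpha)\big)$, induction on $j$ gives
\[
F(x_j)-G(x_j)=(-1)^{j-1}\tfrac12\tan\alpha\sin(2j\alpha)=(-1)^{j-1}\tan\alpha\sqrt{x_j(1-x_j)} .
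\]
Finally, $d_\Box(f,g)\ge\max_j\lambda_j$, which is $\sin\alpha$ for even $k$ and $\sin\alpha\cos\alpha$ for odd $k$.
\end{proof}

\section{Approximate densities}\label{sec:approx}
We begin with Theorem~\ref{thm:approx}, which follows quickly from the previous section. The two bounds of Theorem~\ref{thm:tv} then take one subsection each.

\subsection{Errors word by word}
\begin{proof}[Proof (of Theorem~\ref{thm:approx})]
Suppose the densities of length at most $k$ differ by at most $\eps$, and let $h=f-g$. The Legendre polynomials $L_j(x)=\sum_i(-1)^{j-i}\binom ji^2x^i(1-x)^{j-i}$ satisfy $|L_j|\le1$ on $[0,1]$ and $\int_0^1L_j^2=1/(2j+1)$. By~\eqref{eq:moments} we have $|\int hL_j|\le4^j\eps/(j+1)$ for $j<k$. So the orthogonal projection $p$ of $h$ onto the polynomials of degree less than $k$ has $\|p\|_\infty\le4^k\eps$. Applying Proposition~\ref{prop:moments} to $(h-p)/(1+\|p\|_\infty)$ gives the first claim.

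Use that claim with $\ell=\min\{k,\lfloor\frac13\log_2(1/\eps)\rfloor\}$ in place of $k$. If $\ell\ge1$ we get $\Delta(k,\eps)=O(1/\ell)$, and if $\ell=0$ the required upper bound is trivial.

For the lower bound, let $\ell=\min\{k,\lceil\log_{4/3}(1/\eps)\rceil\}$ and consider $\frac12\pm\frac14\chi_{\ell+1}$. These functions are at distance at least $1/(2\ell+2)$, and their densities agree up to length $\ell$. If $\ell<k$, the densities of longer words all lie between $0$ and $(3/4)^\ell\le\eps$.
\end{proof}

\begin{remark}\label{rem:third}
Fix $d\in(0,1)$ and $k\ge3$. Let $f(x)=d+\min\{d,1-d\}\chi_3(x/\lambda)$ on $[0,\lambda]$, and $f=d$ elsewhere. Densities of length at most two depend only on the first two moments, and those of $\chi_3$ vanish. So the factor that $[0,\lambda]$ contributes to $S(f)$ agrees up to degree two with that of the constant $d$. The densities of length $k$ thus differ by $O_k(\lambda^3)$, while $d_\Box(f,d)=\Omega_d(\lambda)$. Hence longer words do not improve the exponent $1/3$ in~\cite[Theorem~1]{HKP}.
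\end{remark}

\subsection{Total variation: the upper bound}
It is convenient to sample a Poisson number of letters. Let $\Pi_\kappa(f)=\sub(P,f)$ with $P\sim\Poi(\kappa)$. Then
\begin{equation}\label{eq:poisson}
d_{\mathrm{TV}}(\Pi_\kappa(f),\Pi_\kappa(g))=\EE\,\tau_P(f,g),
\end{equation}
and $\tau_j(f,g)$ is non-decreasing in $j$, since $\sub(j,f)$ arises from $\sub(j+1,f)$ by deleting a random letter.

\begin{proposition}\label{prop:tvupper}
If $\tau_k(f,g)\le\eps\le\frac12$ and $\Lambda=\min\{k,\log(1/\eps)\}$, then $d_\Box(f,g)=O(1/\sqrt{k\Lambda})$.
\end{proposition}
\begin{proof}
We may assume that $k$ is large. Let $h=f-g$ and $\kappa=k/4$. The Chernoff bound gives $\PP(P\ge j)\le(e/4)^j$ for $j\ge k$. So the distance $\delta$ in~\eqref{eq:poisson} satisfies $\delta\le\eps+e^{-k/3}\le\min\{2/3,2e^{-\Lambda/3}\}$.

Let $Z$ and $Z'$ count the ones among the first $j+1$ letters of $\Pi_\kappa(f)$ and $\Pi_\kappa(g)$. Adding a point to the underlying Poisson process changes these counts by at most one. By the Poincar\'e inequality for Poisson processes~\cite[Chapter~18]{LP}, their variances are at most $\kappa$. Couple $Z$ and $Z'$ so that they agree outside an event of probability $\delta$. Centring both variables on that event and using Cauchy--Schwarz gives $(1-\delta)|\EE Z-\EE Z'|\le2\sqrt{\kappa\delta}$. Now $\EE Z=\kappa\int fq_j$ with $q_j(x)=\PP(\Poi(\kappa x)\le j)$, so
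\[
\Big|\int_0^1hq_j\Big|\le\beta:=6\sqrt{\delta/\kappa}=O(e^{-\Lambda/6}k^{-1/2})\qquad\text{for all }j\ge0.
\]
Letting $j\to\infty$ gives $|H(1)|\le\beta$.

Let $K=H-H(1)$ on $[0,1]$ and $K=0$ elsewhere on $\RR$. Put $p_j(x)=-q_j'(x)=\kappa e^{-\kappa x}(\kappa x)^j/j!$ and $a_j=\int_0^1Kp_j$. Integration by parts gives $|a_j|\le2\beta$. Moreover, $|a_j|\le\int_0^1p_j=\PP(P>j)\le(e/4)^j$ for $j\ge k$.

Fix a smooth $\varphi$ supported in $[-1,1]$ such that $\psi(x)=\int\varphi(s)e^{isx}\diff s$ has integral $1$. Let $W=\sqrt{k\Lambda}/32\le\kappa/8$ and $x_0\in[0,1]$. From $\kappa e^{i\xi x}=\sum_j(1+i\xi/\kappa)^jp_j(x)$ we obtain
\[
\int_{\RR}K(x)\,W\psi(W(x-x_0))\diff x=\sum_{j\ge0}c_ja_j,\qquad
c_j=\frac W\kappa\int\varphi(s)e^{-iWsx_0}\Big(1+\frac{iWs}{\kappa}\Big)^j\diff s .
\]
For $j>k$ we have $|c_j|=O((65/64)^{j/2})$, so these terms contribute $O(0.7^k)$.

For $j\le k$, write $(1+iWs/\kappa)^j=e^{ijWs/\kappa}\phi_j(s)$. As $|\log(1+z)-z|\le|z|^2$ for $|z|\le\frac14$, we have $|\phi_j(s)|\le e^{\Lambda/16}$ for complex $|s|\le2$. By Cauchy's estimates, the first two derivatives of $\phi_j$ are $O(e^{\Lambda/16})$ on $[-1,1]$. Two integrations by parts give
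\[
|c_j|=O\Big(\frac W\kappa\cdot\frac{e^{\Lambda/16}}{1+W^2(j/\kappa-x_0)^2}\Big),\qquad\text{so}\qquad\sum_{j\le k}|c_j|=O(e^{\Lambda/16}).
\]
Altogether $\sum_jc_ja_j=O(\beta e^{\Lambda/16}+0.7^k)=O(1/W)$.

The function $K$ is $1$-Lipschitz apart from a jump of size at most $\beta$ at $0$. Hence $K(x_0)$ differs from $\sum_jc_ja_j$ by $O(1/W+\beta)=O(1/W)$, and $d_\Box(f,g)\le2\|K\|_\infty=O(1/W)$.
\end{proof}

\subsection{Total variation: the lower bound}
We construct complementary step functions with far fewer than $k$ steps that samples of length $k$ hardly distinguish. As in Lemma~\ref{lem:uhrig}, we slide the steps along an odd profile and use that a shift by one period acts by conjugation. There the dependence on the shift was a trigonometric polynomial. Here it is an entire function of slow growth, and the conjugating elements have to be interpolated. The next lemma does this.

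\begin{lemma}\label{lem:interp}
Let $\eta=1/50$ and let $J\ge1$ be an integer. Let $E$ be holomorphic on $|z|\le101J$, with values in a unital Banach algebra and $\|E\|\le\eta$. Let $X_0=1$ and $X_{j+1}=X_j(1+E(j))$ for $-J\le j<J$. Then the polynomial $X$ of degree at most $2J$ with $X(j)=X_j$ for $|j|\le J$ satisfies
\[
\|X(z)\|\le e^{21\eta J}\quad\text{for }|z|\le6J,\qquad\text{and}\qquad\|X(\tfrac14)-1\|\le\tfrac12 .
\]
\end{lemma}
\begin{proof}
Let $\nabla$ be the forward difference, applied only where all arguments lie in $[-J,J]$. Cauchy's estimates give $\|\nabla^lE\|\le\eta\,l!/(100J)^l$. We claim that $\|\nabla^mX_j\|\le(2\eta)^m\|X_j\|$. Indeed, $\nabla X_j=X_jE(j)$, so the Leibniz rule gives
\[
\nabla^{m+1}X_j=\sum_{l=0}^m\binom ml\nabla^{m-l}X_j\,\nabla^lE(j+m-l).
\]
Since $m\le2J$, we have $\binom ml\,l!/(100J)^l\le\eta^l$. By induction, the sum has norm at most $\eta\|X_j\|\sum_l(2\eta)^{m-l}\eta^l\le(2\eta)^{m+1}\|X_j\|$, as claimed.

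Newton's formula with the nodes $z_0,z_1,z_2,\ldots=0,1,-1,2,-2,\dots$ reads
\[
X(z)=\sum_{m=0}^{2J}\frac{(z-z_0)\cdots(z-z_{m-1})}{m!}\,\nabla^mX_{-\lfloor m/2\rfloor}.
\]
As $\|X_{-i}\|\le(1-\eta)^{-i}$, the $m$-th difference has norm at most $(3\eta)^m$. Its coefficient has absolute value at most $(7J)^m/m!$ when $|z|\le6J$, and at most $1$ when $z=\frac14$. Both bounds follow.
\end{proof}

\begin{proposition}\label{prop:tvlower}
There is $c>0$ such that for all integers $1\le M\le k$ there is a $0$-$1$ valued step function $f$ with $2M$ steps and $\tau_k(f,1-f)\le4\exp(-\lfloor cM^2/k\rfloor)$.
\end{proposition}
\begin{proof}
Let $\mu(z)=\gamma\sin^3(\pi z/M)$, and let the steps have lengths $\mu(\frac14),\mu(\frac34),\dots,\mu(M-\frac14)$. Here $\gamma=O(1/M)$ makes the lengths sum to $1$. Let $f$ start with the value $0$. Put $\kappa=2k$ and $J=\lfloor cM^2/k\rfloor\le cM$, where $c$ is small. We may assume $J\ge1$.

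We work in the Banach algebra of complex series $\sum a_{\bu}e_{\bu}$ with norm $\sum|a_{\bu}|$. In it,
\begin{equation}\label{eq:norm}
\|\exp(\zeta(e_i-1))\|=e^{|\zeta|-\re\zeta}.
\end{equation}
A step of value $i$ and length $\lambda$ contributes the factor $\exp(\kappa\lambda(e_i-1))$ to the law of the Poisson sample. Define
\[
A(z)=\exp\big(\tfrac\kappa2\mu(z)(e_0-1)\big),\qquad B(z)=\exp\big(\kappa\mu(z)(e_1-1)\big),
\]
\[
R(z)=A(z)B(z+\tfrac12)A(z+1),\qquad T(z)=R(z)R(z+1)\cdots R(z+M-1).
\]
Since $\mu$ is odd about both $0$ and $M$, the laws of $\Pi_\kappa(f)$ and $\Pi_\kappa(1-f)$ are
\begin{equation}\label{eq:laws}
A(\tfrac14)\,T(\tfrac14)\,A(M-\tfrac14)\qquad\text{and}\qquad A(\tfrac14)\,T(-\tfrac14)\,A(M-\tfrac14),
\end{equation}
respectively. The outer factors have norm $1$, so it suffices to compare $T(\frac14)$ with $T(-\frac14)$.

We first bound $T(z)$ for $|z|\le6J$. Let $\sigma=6\pi J/M\le1$ and $\zeta=\sin^3(\phi+s)$, where $\phi\in[0,\pi]$ and $|s|\le\sigma$. Then $\zeta=\sin^3\phi+O(\sigma(\sin\phi+\sigma)^2)$. If $\sin\phi$ is at most a large constant times $\sigma$, then $|\zeta|=O(\sigma^3)$. Otherwise $\re\zeta\ge\frac12\sin^3\phi$, and $|\zeta|-\re\zeta\le(\im\zeta)^2/(2\re\zeta)=O(\sigma^2)$. Summing over the factors of $T$ and using~\eqref{eq:norm}, we get
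\[
\log\|T(z)\|=O(k\sigma^2)=O(cJ),\qquad\text{so}\qquad\|T(z)\|\le e^{\eta J}.
\]

Next, define $X_0=Y_0=1$, $X_{j+1}=X_jR(j)$ and $Y_{j+1}=R(M+j)^{-1}Y_j$ for all integers $j$. The identity $R(z)T(z+1)=T(z)R(M+z)$ shows that
\begin{equation}\label{eq:conserved}
X_jT(j)Y_j=T(0)\qquad\text{for all integers }j.
\end{equation}
Oddness of $\mu$ gives $R(-z-1)=R(z)^{-1}$ and $R(M-z-1)=R(M+z)^{-1}$. Hence $X_{-j}=X_j$ and $Y_{-j}=Y_j$, and the interpolating polynomials $X$ and $Y$ on $\{-J,\dots,J\}$ are even.

For $|z|\le102J$ we have $\kappa|\mu(z)|=\kappa|\mu(M+z)|=O(kJ/M^2)=O(c)$. So $R(z)$ and $R(M+z)^{-1}$ are within $\eta$ of $1$ for $|z|\le101J$. Lemma~\ref{lem:interp} therefore applies to $X$ and, with the order of products reversed, to $Y$.

The entire function $\Psi(z)=X(z)T(z)Y(z)-T(0)$ has norm at most $e^{43\eta J}+1\le2e^J$ on $|z|=6J$. By~\eqref{eq:conserved} it vanishes at $-J,\dots,J$. The maximum principle for $\Psi(z)/\prod_{|j|\le J}(z-j)$ gives
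\[
\|\Psi(\pm\tfrac14)\|\le2e^J\Big(\frac{5J/4}{5J}\Big)^{2J+1}\le\tfrac12e^{-J}.
\]
Since $X$ and $Y$ are even,
\[
T(\tfrac14)-T(-\tfrac14)=X(\tfrac14)^{-1}\big(\Psi(\tfrac14)-\Psi(-\tfrac14)\big)Y(\tfrac14)^{-1},
\]
and this has norm at most $4e^{-J}$. By~\eqref{eq:laws}, the Poisson samples are at total variation distance at most $2e^{-J}$. As $\PP(\Poi(2k)\ge k)\ge\frac12$, the claim follows from~\eqref{eq:poisson}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:tv})]
The upper bound is Proposition~\ref{prop:tvupper}. Theorem~\ref{thm:main} gives the lower bound $\Omega(1/k)$. Let $M=\lceil L\sqrt{k\log(1/\eps)}\rceil$ for a large constant $L$. If $M>k$, the bound $\Omega(1/k)$ is all we need. Otherwise, Proposition~\ref{prop:tvlower} gives an $f$ with $\tau_k(f,1-f)\le\eps$, and its longest step shows that $d_\Box(f,1-f)\ge1/(2M)$.
\end{proof}

\section{Reconstruction of finite words}\label{sec:finite}
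To pass between finite words and limits, let $f_{\bw}(x)=w_{\lceil nx\rceil}$ for $\bw\in\{0,1\}^n$, and let
\[
\Sigma(\bw)=\prod_{i\in[n]}(1+e_{w_i})=\sum_{\bu}\binom{\bw}{\bu}e_{\bu}.
\]
The $k$-deck determines all shorter decks by double counting. So two words of length $n$ have the same $k$-deck exactly when their series $\Sigma$ agree up to degree $k$. By~\eqref{eq:chen}, substituting $\exp(e_i/n)-1$ for $e_i$ turns $\Sigma(\bw)$ into $S(f_{\bw})$. Hence agreement of $\Sigma(\bw)$ and $\Sigma(\bw')$ up to degree $k$ implies $f_{\bw}\equiv_kf_{\bw'}$. The next lemma is a converse in the limit.

\begin{lemma}\label{lem:absorb}
If $f\equiv_kg$, then there are words $\bw_n,\bw_n'\in\{0,1\}^n$, for all large $n$, that have the same $k$-deck and satisfy $d_\Box(f_{\bw_n},f)\to0$ and $d_\Box(f_{\bw_n'},g)\to0$.
\end{lemma}
\begin{proof}
Fix $r\in[k]$. Call a pair of words $(\bx,\by)$ \emph{$r$-close} if $\Sigma(\bx)-\Sigma(\by)$ has no terms of degree below $r$, and call its part of degree $r$ the \emph{defect}. Defects add when $r$-close pairs are concatenated, and change sign when the two words are swapped. So they form a subgroup $\Gamma_r$ of $\mathbb Z^{2^r}$. Repeating every letter $q$ times substitutes $(1+e_i)^q-1$ for $e_i$, which multiplies the defect by $q^r$.

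Fix a basis of $\Gamma_r$ and a pair realizing each basis element. Given $a\in\Gamma_r$, write its coordinates in base $2^r$ and use $q=1,2,4,\dots$ for the successive digits. This realizes $a$ as the defect of a pair of total length $O_r(\|a\|^{1/r})$.

By~\cite[Section~4]{HKP}, there are $\bv_m,\bv_m'\in\{0,1\}^m$ converging to $f$ and $g$, both in densities and in $d_\Box$. Thus $\binom{\bv_m}{\bu}-\binom{\bv_m'}{\bu}=o(m^{|\bu|})$ for $1\le|\bu|\le k$. This estimate persists when $o(m)$ letters are appended to each word. Every pair is $1$-close. For $r=1,\dots,k$ in turn, the current pair is $r$-close with a defect $a$ of norm $o(m^r)$. Appending a pair of length $o(m)$ with defect $-a$ makes it $(r+1)$-close.

We end with two words of the same length $m+o(m)$ and the same $k$-deck. For a given $n$, take the largest $m$ for which this length is at most $n$, and pad both words with zeros. Then $m=n-o(n)$, so the limits are unchanged.
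\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:deck})]
Let $\bw\ne\bw'$ have length $n$ and the same $k$-deck, and let $\alpha=\frac\pi{2k+2}$. The factors $1+e_i$ are invertible, so we may cancel the common prefix. This leaves two words of length $n'\le n$ that differ in their first letter and whose series $\Sigma$ agree up to degree $k$. Applying~\eqref{eq:pointwise} at $x=1/n'$ gives $1\le\tan\alpha\sqrt{n'-1}$. Therefore
\[
n\ge1+\cot^2\alpha=\frac1{\sin^2\alpha}>\frac{4(k+1)^2}{\pi^2},
\]
which is impossible for $k=\lfloor\frac\pi2\sqrt n\rfloor$.

For the second part, note that $\max_I|\sum_{i\in I}(w_i-w_i')|=n\,d_\Box(f_{\bw},f_{\bw'})$. This gives $D_k(n)\le\Delta_kn$, and Lemma~\ref{lem:absorb} gives $\liminf_nD_k(n)/n\ge\Delta_k$.
\end{proof}

\section{Finite forcibility}\label{sec:forcible}
By~\cite[Lemma~25]{HKP}, the integral $\int_0^1x^iF(x)^j\diff x$ is a linear combination of densities of length $i+j+1$, with coefficients independent of $f$. Consequently, $f\equiv_{\ell+1}g$ implies
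\begin{equation}\label{eq:polyint}
\int_0^1P(x,F(x))\diff x=\int_0^1P(x,G(x))\diff x\qquad\text{for all polynomials $P$ of total degree at most }\ell .
\end{equation}
We start with the sum of squares used in~\cite{HKP}, and then decide which polynomial is followed on each piece by a sign-change argument.

\begin{proof}[Proof (of Theorem~\ref{thm:forcible})]
Let $Q_i$ be the polynomial, of degree at most $d_i+1$, that agrees with $F$ on the $i$-th interval. Let $\mathcal Q=\{Q_1,\dots,Q_m\}$, without repetitions, and suppose $g\equiv_{2D+1}f$. Applying~\eqref{eq:polyint} to $\prod_{Q\in\mathcal Q}(y-Q(x))^2$ shows that for each $x$ there is a $Q\in\mathcal Q$ with $G(x)=Q(x)$.

Fix $Q\in\mathcal Q$ and let $E$ be the union of the $s$ intervals with $Q_i=Q$. Choose a polynomial $p$ of degree at most $2s$ that is positive on $E$ and negative on $[0,1]\setminus E$, apart from finitely many points. Then $P(x,y)=p(x)\prod_{Q'\ne Q}(y-Q'(x))^2$ has degree at most $2D$. With $\rho=\prod_{Q'\ne Q}(Q-Q')^2$, equation~\eqref{eq:polyint} becomes
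\[
\int_Ep\rho=\int_{\{G=Q\}}p\rho .
\]
Since $\rho>0$ almost everywhere, the sets $E$ and $\{G=Q\}$ differ by a null set. This holds for every $Q$, so $G=F$ and $g=f$.

If $f$ is $0$-$1$ valued, choose $p$ of degree at most $m-1$ that is positive where $f=1$ and negative where $f=0$, away from the jumps. If $g\equiv_mf$, then~\eqref{eq:moments} gives $0=\int(f-g)p=\int|f-g||p|$, so $g=f$. Finally, $\frac12(1+\chi_m)$ has $m$ steps, and by Lemma~\ref{lem:uhrig} it has the same densities of length $m-1$ as its complement.
\end{proof}

\section{Permutons}\label{sec:perm}
The upper bound in Theorem~\ref{thm:perm} again comes from moments. For the lower bound we encode word limits as permutons.

\begin{proof}[Proof (of Theorem~\ref{thm:perm})]
The moment $\int x^iy^j\diff\mu$ is the probability that, among $i+j+1$ independent points drawn from $\mu$, the first $i$ lie to the left of the last one and the next $j$ lie below it. So it is determined by the pattern densities of size $k$ when $i+j<k$, as observed in~\cite{GGKK,HKP}.

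Let $\mu$ and $\nu$ have the same such densities, with $k\ge3$, and let $I,J$ be intervals. Convolution with the Jackson kernel in the variable $\theta$, where $x=\sin^2(\theta/2)$, gives polynomials $p,q:[0,1]\to[0,1]$ of degree at most $(k-1)/2$ such that $\|p-\mathbf 1_I\|_1$ and $\|q-\mathbf 1_J\|_1$ are $O(1/k)$. The product $p(x)q(y)$ has the same integral under $\mu$ and $\nu$, and
\[
|\mathbf 1_I(x)\mathbf 1_J(y)-p(x)q(y)|\le|\mathbf 1_I(x)-p(x)|+|\mathbf 1_J(y)-q(y)| .
\]
As the marginals are uniform, we get $|\mu(I\times J)-\nu(I\times J)|=O(1/k)$.

Conversely, given $f\in\cW$, choose $x$ uniformly and give it the letter $1$ with probability $f(x)$. Let $y=x-F(x)$ if the letter is $0$, and $y=1-F(1)+F(x)$ if it is $1$. The law $\mu_f$ of $(x,y)$ is a permuton. In a sample from $\mu_f$, almost surely, the points with letter $0$ lie below those with letter $1$ and each group is increasing. So the sampled pattern is a function of the sampled word.

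Hence $f\equiv_kg$ implies that $\mu_f$ and $\mu_g$ have the same densities of size $k$. It also implies $F(1)=G(1)$, and $\mu_f(I\times[1-F(1),1])=\int_If$. Therefore $d_\Box(\mu_f,\mu_g)\ge d_\Box(f,g)$, and Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:final}
Two questions remain open. First, although the constant in~\eqref{eq:pointwise} is best possible for every $k$, we have determined $\Delta_k$ for odd $k$ only up to the factor $\cos\frac\pi{2k+2}$.

Second, Theorem~\ref{thm:deck} improves the constant in the $k$-deck problem but not the exponent, and the gap to the lower bound of~\cite{DS} remains wide. Theorem~\ref{thm:main} shows where the difficulty lies. The functions $\frac12(1\pm\chi_{k+1})$ have the same densities of length $k$, and they take opposite values on an initial interval of length exactly $\sin^2\frac\pi{2k+2}$. So the bound $n\ge1/\sin^2\frac\pi{2k+2}$ is the best that can be deduced from the first differing letter by an argument valid for all word limits, even one that uses every subsequence density. To go further, one has to use more of the fact that the runs of a finite word have integer lengths.

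\end{document}
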